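\documentclass[11pt,letterpaper]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
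\newcommand{\cW}{\mathcal W}
\newcommand{\eps}{\varepsilon}
\newcommand{\df}{\mathop{}\!\mathrm d}
\newcommand{\smat}[1]{\left(\begin{smallmatrix}#1\end{smallmatrix}\right)}
\DeclareMathOperator{\e}{e}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\tr}{tr}

\title{Distribution and non-vanishing of Stark--Heegner points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $E/\Q$ be an elliptic curve with multiplicative reduction at $p$, and let $K_p$ be the unramified quadratic extension of $\Q_p$. We study the Stark--Heegner points in $E(K_p)$ which Darmon attaches to classes of binary quadratic forms of positive discriminant $D$.

Suppose that $p$ is odd and $E[p]$ is irreducible. We prove that for almost all $D$, ordered by regulator, the points of discriminant $D$ equidistribute in $E(K_p)$ modulo torsion with respect to Haar measure, and that the points attached to any one real quadratic field are dense. For every $E$ and $p$, we obtain non-zero components at ring class characters of arbitrarily large order. Earlier non-vanishing theorems concerned quadratic characters. All results are unconditional.
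\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The subject of this paper is the distribution of the $p$-adic periods
\begin{equation}\label{eq:intro}
J_Q=\int^{\tau_Q}\!\!\int_\infty^{\gamma_Q\infty}\omega_E
\end{equation}
as $Q$ runs over indefinite binary quadratic forms. Here $E/\Q$ is an elliptic curve of conductor $N=pM$ with $p\nmid M$, the number $\tau_Q$ is a root of $Q$ in the unramified quadratic extension $K_p$ of $\Q_p$, and $\gamma_Q$ is the fundamental automorph of $Q$. The discriminant $D>0$ of $Q$ is required to be \emph{admissible}, meaning that the Kronecker symbols satisfy
\begin{equation}\label{eq:admissible}
\Big(\frac Dp\Big)=-1,\qquad \Big(\frac D\ell\Big)=1\quad\text{for all primes }\ell\mid M.
\end{equation}
These periods were introduced by Darmon~\cite{Darmon}; we recall their definition in Section~\ref{sec:setting}. The \emph{Stark--Heegner point} $P_Q\in E(K_p)\otimes\Q$ is the point with logarithm $J_Q$. There is one for each element of the narrow class group $\Cl(D)$, and for a character $\chi$ of this group we put
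$$P_\chi:=\sum_{Q\in\Cl(D)}\chi(Q)P_Q.$$
Darmon conjectured that the $P_Q$ are defined over the narrow ring class field of discriminant $D$ and form a Galois orbit over $K=\Q(\sqrt D)$. For primitive $\chi$ of the appropriate sign, $P_\chi$ should be non-zero exactly when $L'(E/K,\chi,1)\neq0$.

The model for this construction is the theory of Heegner points, where $D<0$. In that case Duke's theorem~\cite{Duke} describes the limiting distribution of the Galois orbits, and the work of Cornut~\cite{Cornut} and Vatsal~\cite{Vatsal} on Mazur's conjecture provides, for a fixed field, characters of arbitrarily large order with $P_\chi\ne0$. Both rest on the fact that a Heegner point is the image of a CM point under a fixed map $X_0(N)\to E$. No such map is available for $D>0$, since the path in~\eqref{eq:intro} changes with $Q$. The real quadratic counterparts of the two results are the following.

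\begin{problem}\label{pb}
Fix $E$ and $p$.
\begin{enumerate}[label=(\alph*)]
\item Find the limiting distribution of the multisets $\{P_Q,\ Q\in\Cl(D)\}$ as $D$ varies.
\item For each real quadratic field of admissible discriminant, show that $P_\chi\neq0$ for ring class characters $\chi$ of arbitrarily large order.
\end{enumerate}
\end{problem}

The earlier work closest to this problem is of three kinds.
\begin{itemize}
\item For genus characters, Bertolini--Darmon~\cite{BD} related $P_\chi$ to a classical Heegner point, and its non-vanishing to that of $L'(E/K,\chi,1)$, under a sign condition. Longo--Martin--Hu~\cite{LMH} extended this to quadratic characters of non-maximal orders. These arguments use the factorization of $L(E/K,\chi,s)$ into two $L$-functions over $\Q$, which requires $\chi^2=1$.
\item For other characters, Darmon--Rotger~\cite{DR} related $P_\chi$ to Selmer classes, and individual points have been computed numerically~\cite{DP,GM}. We know of no general non-vanishing theorem in this case.
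\item P\'erez-Pi\~na~\cite{PP} proved the equidistribution of the $S$-arithmetic cycles which index the points. This does not determine the distribution of the $p$-adic integrals over these cycles. For complex periods of closed geodesics, Constantinescu--Nordentoft~\cite{CN} proved that almost all are non-zero, and deduced that a positive proportion of fundamental discriminants, ordered by regulator, have a non-vanishing central value.
\end{itemize}

We solve part (b) of Problem~\ref{pb}, and part (a) for almost all discriminants. As in~\cite{Sarnak,CN}, discriminants are ordered by their fundamental unit $\eps_D$, and ``almost all'' refers to a subset of density one of the admissible discriminants in this ordering. Write $\overline E:=E(K_p)/E(K_p)_{\rm tors}$, a compact group isomorphic to $\Z_p^2$.

\begin{theorem}\label{th:main}
Suppose that $p$ is odd and that $E[p]$ is irreducible. Then all the points $P_Q$ lie in $\overline E$, and the following holds.
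\begin{enumerate}[label=(\roman*)]
\item As $D\to\infty$ in a set containing almost all admissible discriminants, the multiset
$$\{P_Q,\ Q\in\Cl(D)\}$$
equidistributes in $\overline E$ with respect to Haar measure.
\item For every real quadratic field $K$ of admissible discriminant, the points $P_Q$ attached to the orders of $K$ of conductor prime to $N$ are dense in $\overline E$.
\end{enumerate}
\end{theorem}

Theorems~\ref{th:equi} and~\ref{th:dense} below are versions valid for every $E$ and $p$.

\begin{remark}
By Mazur~\cite[Corollary~4.4]{Mazur}, the irreducibility hypothesis is automatic when $p=11$ or $p\geq17$, because $E$ has multiplicative reduction at $p$.
\end{remark}

\begin{remark}
An exceptional set is necessary in (i), since class numbers stay bounded along a sequence $D\ell^{2j}$, $j\geq1$. For the same reason, the conductors in (ii) cannot be restricted to the powers of one prime, as they are in Mazur's conjecture. One may ask whether (i) holds for all $D$ with $|\Cl(D)|\geq D^\delta$. We do not prove this, and our arguments say nothing about the algebraicity of the points.
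\end{remark}

Our non-vanishing theorem needs no hypothesis on $E[p]$.

\begin{theorem}\label{th:char}
Let $E$ and $p$ be as in~\eqref{eq:intro}, and let $n\geq1$. There is a character $\chi$ of $\Cl(D)$ with $\chi^n\ne1$ and $P_\chi\neq0$
\begin{enumerate}[label=(\roman*)]
\item for almost all admissible $D$;
\item for infinitely many admissible discriminants $D$ of orders in any given real quadratic field of admissible discriminant (with a suitable orientation, in the sense of Section~\ref{sec:points}).
\end{enumerate}
\end{theorem}

Taking $n$ to be a factorial gives characters of arbitrarily large order.

\section{Setting and results}\label{sec:setting}

\subsection{Modular symbols and $p$-adic integrals}

Let $\cO$ be the ring of integers of $K_p$, and let
$$\cH_p:=K_p\smallsetminus\Q_p,\qquad \cA:=\{z\in\cO,\ z\bmod p\notin\F_p\}.$$
Let $q$ be the Tate period of $E$ and $\log_q$ the branch of the logarithm with $\log_q q=0$. The Tate uniformization $E(K_p)\simeq K_p^\times/q^\Z$ followed by $\log_q$ identifies $\overline E$ with
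$$\cL:=\log_q(K_p^\times),$$
a compact open subgroup of $K_p$. It also identifies $E(K_p)\otimes\Q$ with $K_p$.

A \emph{modular symbol} is a map $\phi$ from $\PP^1(\Q)^2$ to an abelian group with $\phi\{x,y\}+\phi\{y,w\}=\phi\{x,w\}$. Let $f=\sum a_n\e(nz)$ be the newform of $E$. Let $I\{x,y\}$ be either the real or the imaginary part of $2\pi i\int_x^yf(z)\df z$, scaled so that its values generate $\Z$. Put
$$\Gamma_M:=\big\{\smat{a&b\\c&d}\in\SL(2,\Z[1/p]),\ c\in M\Z[1/p]\big\}.$$
By~\cite{Darmon} and~\cite[Sections~1.1--1.3]{BD}, there are modular symbols $\mu$ and $\Lambda$, with $\mu\{x,y\}(\Z_p)=I\{x,y\}$, which have the following properties.
\begin{enumerate}[label=$(H_{\arabic*})$]
\item\label{H1} Each $\mu\{x,y\}$ is a $\Z$-valued measure of total mass $0$ on $\PP^1(\Q_p)$. We have $\mu\{\gamma x,\gamma y\}(\gamma\cU)=\mu\{x,y\}(\cU)$ for $\gamma\in\Gamma_M$ and $\cU$ compact open. The integers $\mu\{x,y\}(\Z_p)$ generate $\Z$.
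\item\label{H2} Each $\Lambda\{x,y\}$ is a map $\cH_p\to K_p$, and $\Lambda\{\gamma x,\gamma y\}(\gamma z)=\Lambda\{x,y\}(z)$ for $\gamma\in\Gamma_M$.
\item\label{H3} For $z,z'\in\cH_p$,
$$\Lambda\{x,y\}(z)-\Lambda\{x,y\}(z')=\int_{\PP^1(\Q_p)}\log_q\Big(\frac{s-z}{s-z'}\Big)\df\mu\{x,y\}(s).$$
\end{enumerate}
The value $\Lambda\{x,y\}(z)$ is the indefinite integral $\int^z\!\int_x^y\omega_E$. (If it is first constructed with values in $\CC_p$, compose with a $K_p$-linear projection onto $K_p$.) Every compact open set is a finite disjoint union of $\Gamma_M$-translates of $\Z_p$, so $\mu$ is determined by $I$.

We shall use the theorem of Mennicke and Serre~\cite{Serre70} in the following form:
\begin{equation}\label{eq:CSP}
[\Gamma_M,\Gamma_M]\ \text{contains a principal congruence subgroup of }\SL(2,\Z[1/p]).
\end{equation}
If a modular symbol $\phi$ is invariant under a group, then $\gamma\mapsto\phi\{x,\gamma x\}$ is a homomorphism on that group, independent of $x$. By~\eqref{eq:CSP} this homomorphism vanishes when the group is $\Gamma_M$ and the target is torsion-free. Two choices of $\Lambda$ differ by such a symbol, so the values $\Lambda\{x,\gamma x\}(z)$, $\gamma\in\Gamma_M$, do not depend on the choice.

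For a prime $\ell\nmid N$ and any integer $L$ prime to $\ell$, the matrices
$$\cR_{\ell,L}:=\big\{\smat{\ell&0\\0&1}\big\}\cup\big\{\smat{1&jL\\0&\ell},\ 0\leq j<\ell\big\}$$
represent the cosets defining the Hecke operator $T_\ell$. We check in Lemma~\ref{lem:normalize} that $\Lambda$ can be chosen to satisfy one more property.
\begin{enumerate}[label=$(H_{\arabic*})$,start=4]
\item\label{H4} For each prime $\ell\equiv1\pmod N$,
$$(T_\ell\Lambda)\{x,y\}(z):=\sum_{\alpha\in\cR_{\ell,L}}\Lambda\{\alpha x,\alpha y\}(\alpha z)=a_\ell\,\Lambda\{x,y\}(z).$$
\end{enumerate}

\subsection{Stark--Heegner points}\label{sec:points}

Let $D$ be admissible. Let $\eps_D=(t_D+u_D\sqrt D)/2$, where $(t_D,u_D)$ is the least positive solution of $t^2-Du^2=4$. Choose a square root of $D$ in $K_p$. A \emph{Heegner form} is a primitive form $Q=[A,B,C]$ of admissible discriminant $D$ with $M\mid A$. Its \emph{orientation} is the class $\beta$ of $B$ modulo $2M$, which satisfies $\beta^2\equiv D\pmod{4M}$. We put
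$$\tau_Q:=\frac{-B+\sqrt D}{2A},\qquad
\gamma_Q:=\begin{pmatrix}(t_D-Bu_D)/2&-Cu_D\\Au_D&(t_D+Bu_D)/2\end{pmatrix}\in\Gamma_0(M).$$
Since $Q$ is irreducible modulo $p$, we have $p\nmid A$ and $\tau_Q\in\cA$. The vector $(\tau_Q,1)$ is an eigenvector of $\gamma_Q$ with eigenvalue $\eps_D$. The logarithm of $P_Q$ is, by definition,
$$J_Q:=\Lambda\{\infty,\gamma_Q\infty\}(\tau_Q).$$
By~\ref{H2} the cusp $\infty$ may be replaced by any other, and $J_Q$ depends only on the $\Gamma_0(M)$-class of $Q$.

For each orientation $\beta$, the $\Gamma_0(M)$-classes of Heegner forms of discriminant $D$ and orientation $\beta$ map bijectively onto the group $\Cl(D)$ of $\SL(2,\Z)$-classes of primitive forms~\cite[Section~I.1]{GKZ}. We use this bijection to view $J_Q$ as a function on $\Cl(D)$.

\subsection{Averages}

Let $h(D):=|\Cl(D)|$ and
$$\cD(X):=\{D\text{ admissible},\ \eps_D\leq X\},\qquad
\E_D[F(Q)]:=\frac1{h(D)}\sum_{Q\in\Cl(D)}F(Q).$$
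When $D$ varies, the square root and the orientation may be chosen arbitrarily for each $D$. When the field $K$ is fixed, we use one embedding $K\subset K_p$ for all its orders.

If $D_1$ is admissible, then so is $(t^2-4)/u_{D_1}^2$ for every $t\geq3$ with $t\equiv t_{D_1}\pmod{8Nu_{D_1}^2}$. Hence
\begin{equation}\label{eq:many}
|\cD(X)|\gg X\qquad(X\to\infty).
\end{equation}

\subsection{Distribution of the points}

Let $\varrho$ be the Galois representation on the $p$-adic Tate module of $E$, and define
\begin{equation}\label{eq:e0}
e_0:=\min\big\{v_p(\tr\varrho(\sigma)-2),\ \sigma\in\Gal(\overline\Q/\Q^{\rm ab})\big\}.
\end{equation}
The curve $E$ has no complex multiplication, so $e_0$ is finite by Serre's open image theorem~\cite{Serre68}.

\begin{theorem}[Varying discriminant]\label{th:equi}
We have $J_Q\in p^{-e_0}\cL$ for every Heegner form $Q$. If $\psi:K_p\to\CC^\times$ is a continuous character which is non-trivial on $p^{e_0}\cL$, then
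$$\sum_{D\in\cD(X)}\big|\E_D[\psi(J_Q)]\big|=o(X)\qquad(X\to\infty).$$
\end{theorem}

\begin{theorem}[Fixed field]\label{th:dense}
Let $Q_0$ be a Heegner form attached to an order of a real quadratic field $K$. Let $b\in p^{e_0}\cL$ and $m\geq1$. Then infinitely many orders of $K$ have a Heegner form $Q$ with
$$J_Q\equiv J_{Q_0}+b\pmod{p^m\cO}.$$
\end{theorem}

\begin{remark}
Expand the indicator function of $p^{e_0+j}\cL$ in characters of $p^{-e_0}\cL$, and let $j\to\infty$. Theorem~\ref{th:equi} then shows, for every $E$ and $p$, that the proportion of $Q\in\Cl(D)$ with $P_Q\neq0$ tends to $1$ along a set containing almost all $D$.
\end{remark}

\begin{remark}\label{rmk:general}
The proofs of these two theorems use only \ref{H1}--\ref{H4}. They apply to any pair $(\mu,\Lambda)$ with these properties when $M$ is replaced by a multiple prime to $p$, and $N=pM$ is changed accordingly. We need this in Section~\ref{sec:char}.
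\end{remark}

\subsection{Overview}

Modulo a fixed power of $p$, the period $J_Q$ is determined by $u_D$ and the image of $\gamma_Q$ in a finite quotient of $\SL(2,\Z)$. In Section~\ref{sec:period} we show that congruence conditions on $\gamma_Q$ leave $J_Q$ free to move by $p^{e_0}\cL$. The finite quotient is therefore a non-congruence quotient, to which Duke's theorem does not apply.

Section~\ref{sec:trace} supplies a replacement: a Chebotarev theorem for the conjugacy classes of a single trace $t$, valid for almost all $t$. A typical class has several partial quotients larger than $(\log t)^{4/5}$, and varying one of them moves the trace along an arithmetic progression. The large sieve then saves a factor $(\log t)^{4/5}$, while coincidences between progressions cost at most $(\log t)^{3/4}$.

In Section~\ref{sec:proofs} we prove Theorems~\ref{th:equi}, \ref{th:dense} and~\ref{th:main}. The traces coming from one field are exponentially sparse, so Theorem~\ref{th:dense} needs a separate construction with elementary matrices, which is postponed to Section~\ref{sec:elementary}. Section~\ref{sec:char} proves Theorem~\ref{th:char} by applying our results to an oldform.

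\subsection*{Notations}

We write $\e(x)=e^{2\pi ix}$, and $\Gamma(L)$ for the principal congruence subgroup of level $L$ of $\SL(2,\Z)$. We put $R:=\smat{1&1\\0&1}$ and $S:=\smat{1&0\\1&1}$. The letter $\ell$ denotes a prime, $\varphi$ is Euler's function, and $\Omega(n)$ counts prime factors with multiplicity. Implied constants may depend on $E$, $p$, $M$ and on the function $\Xi$ of Section~\ref{sec:trace}.

\section{The period homomorphism}\label{sec:period}

\subsection{Hecke operators}

\begin{lemma}\label{lem:hecke}
Let $L$ be a multiple of $N$.
\begin{enumerate}[label=(\roman*)]
\item If $\ell\equiv1\pmod L$, then $\alpha x\in\Gamma(L)x$ for all $\alpha\in\cR_{\ell,L}$ and $x\in\PP^1(\Q)$.
\item There is a prime $\ell\equiv1\pmod L$ with $v_p(a_\ell-\ell-1)=e_0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Represent $x$ by a primitive vector $v\in\Z^2$. Then $\alpha v$ is $v'$ or $\ell v'$ with $v'$ primitive, and $v'\equiv v\pmod L$. Primitive vectors which are congruent modulo $L$ are $\Gamma(L)$-equivalent, which proves (i).

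Let $\sigma$ attain the minimum in~\eqref{eq:e0}. By Chebotarev's theorem there is an unramified prime $\ell$ whose Frobenius agrees with $\sigma$ on $E[p^{e_0+1}]$ and on the roots of unity of order $Lp^{e_0+1}$. Then $\ell\equiv1\pmod{Lp^{e_0+1}}$ and $a_\ell\equiv\tr\varrho(\sigma)\pmod{p^{e_0+1}}$, which proves (ii).
\end{proof}

\begin{lemma}\label{lem:normalize}
The symbol $\Lambda$ attached to $E$ can be chosen so that~\ref{H4} holds.
\end{lemma}
\begin{proof}
All primes in this proof are $1$ modulo $N$. The matrices of $\cR_{\ell,1}$ preserve $\Z_p$, and $T_\ell I=a_\ell I$. Since $\mu$ is determined by $I$, we get $T_\ell\mu=a_\ell\mu$. By~\ref{H3}, the symbol $\phi_\ell:=(T_\ell-a_\ell)\Lambda$ is therefore independent of $z$. It is $\Gamma_M$-invariant, so $\phi_\ell\{x,\gamma x\}=0$ for $\gamma\in\Gamma_M$. Lemma~\ref{lem:hecke}(i) then gives $T_{\ell'}\phi_\ell=(\ell'+1)\phi_\ell$ for all $\ell'$.

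Fix $\ell'$. We have $a_{\ell'}\ne\ell'+1$ by Hasse's bound. After replacing $\Lambda$ by $\Lambda+\phi_{\ell'}/(a_{\ell'}-\ell'-1)$, we may assume $\phi_{\ell'}=0$. As the Hecke operators commute,
$$(\ell'+1-a_{\ell'})\phi_\ell=(T_{\ell'}-a_{\ell'})\phi_\ell=(T_\ell-a_\ell)\phi_{\ell'}=0$$
for every $\ell$.
\end{proof}

\subsection{Reduction modulo powers of $p$}

Let $m\geq1$, and let $z,z'\in\cA$ be congruent modulo $p^m$. For all $s\in\PP^1(\Q_p)$ we have $(s-z)/(s-z')\in1+p^m\cO$. Hence~\ref{H3} gives
\begin{equation}\label{eq:lipschitz}
\Lambda\{x,y\}(z)\equiv\Lambda\{x,y\}(z')\pmod{p^m\cO}\qquad(x,y\in\PP^1(\Q)).
\end{equation}
The group $\Gamma(Mp^m)$ fixes $z$ modulo $p^m$. By~\ref{H2} and~\eqref{eq:lipschitz} it preserves the symbol $\Lambda\{x,y\}(z)\bmod p^m\cO$. We obtain a homomorphism
$$\rho_z:\Gamma(Mp^m)\to K_p/p^m\cO,\qquad \rho_z(\delta):=\Lambda\{x,\delta x\}(z).$$
It is independent of $x$ and depends only on $z$ modulo $p^m$. It vanishes on unipotent elements, as we see by taking $x$ to be the fixed point.

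\subsection{The image}

The next lemma is a form of the well-known irreducibility of the Steinberg representation modulo $p$.

\begin{lemma}\label{lem:steinberg}
Let $g$ be a locally constant map from $\PP^1(\Q_p)$ to a $p$-primary torsion abelian group, with $g(\infty)=0$. If $\int g\df\mu\{x,y\}=0$ for all $x,y$, then $g=0$.
\end{lemma}
\begin{proof}
The values of $g$ generate a finite $p$-group. If this group is non-zero, it has a quotient $\F_p$, so it suffices to treat $\F_p$-valued maps. By~\ref{H1}, those which satisfy the hypotheses form a vector space stable under the substitutions $s\mapsto s+1$ and $s\mapsto p^{\pm2}s$. If this space is non-zero, it contains a non-zero $g$ supported on $\Z_p$.

Let $\nabla g(s):=g(s+1)-g(s)$. For large $j$ we have $\nabla^{p^j}g(s)=g(s+p^j)-g(s)=0$. The last non-zero term of the sequence $g,\nabla g,\nabla^2g,\dotsc$ is then a multiple of the indicator function of $\Z_p$. Thus $p$ divides every $\mu\{x,y\}(\Z_p)$, contrary to~\ref{H1}.
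\end{proof}

We combine this with the classical principle that a modular symbol which becomes a boundary symbol on a congruence subgroup is Eisenstein; compare~\cite{AS}.

\begin{proposition}\label{prop:image}\leavevmode
\begin{enumerate}[label=(\roman*)]
\item All values of $\Lambda$ lie in $p^{-e_0}\cL$.
\item For all $z\in\cA$, $m\geq1$ and all multiples $L$ of $Mp^m$, the group $\rho_z(\Gamma(L))$ contains the image of $p^{e_0}\cL$ in $K_p/p^m\cO$.
\end{enumerate}
\end{proposition}
\begin{proof}
(i) The integral in~\ref{H3} lies in $\cL$. Therefore $\phi\{x,y\}:=\Lambda\{x,y\}(z)\bmod\cL$ is independent of $z$, and is $\Gamma_M$-invariant. By~\eqref{eq:CSP} there is a multiple $L$ of $N$ such that $\phi\{x,\delta x\}=0$ for all $\delta\in\Gamma(L)$. With $\ell$ as in Lemma~\ref{lem:hecke}(ii), property~\ref{H4} and Lemma~\ref{lem:hecke}(i) give $a_\ell\phi=(\ell+1)\phi$. Hence $p^{e_0}\phi=0$.

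(ii) Let $\cB\subset K_p$ be the preimage of $\rho_z(\Gamma(L))$. It is an open subgroup, and thus a $\Z_p$-module. Take $\ell$ as in Lemma~\ref{lem:hecke}(ii). For $\alpha\in\cR_{\ell,L}$ we have $\alpha z\equiv z\pmod{p^m}$. By~\eqref{eq:lipschitz} and Lemma~\ref{lem:hecke}(i),
$$\Lambda\{\alpha x,\alpha y\}(\alpha z)\equiv\Lambda\{\alpha x,\alpha y\}(z)\equiv\Lambda\{x,y\}(z)\pmod\cB.$$
Summing over $\alpha$ and using~\ref{H4}, we find that
\begin{equation}\label{eq:inB}
p^{e_0}\Lambda\{x,y\}(z')\in\cB\qquad\text{for all }x,y\in\PP^1(\Q)
\end{equation}
holds for $z'=z$.

The set of $z'$ satisfying~\eqref{eq:inB} is stable under $\Gamma_M$. The group $\GL(2,\Z_p)$ acts transitively on $\cA$, and the determinant on a stabilizer is the norm $\cO^\times\to\Z_p^\times$, which is onto. So $\SL(2,\Z_p)$ is transitive on $\cA$, and $\Gamma_0(M)$ is transitive on $\cA$ modulo $p^m$. By~\eqref{eq:lipschitz}, the inclusion~\eqref{eq:inB} holds for all $z'\in\cA$, and therefore also for $z'\in p^2\cA$.

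Let $z',z''\in\cA\cup p^2\cA$. By~\ref{H3} and~\eqref{eq:inB}, Lemma~\ref{lem:steinberg} applies to
$$g(s):=p^{e_0}\log_q\Big(\frac{s-z'}{s-z''}\Big)\bmod\cB,$$
so that $g=0$. It remains to see that the ratios $(s-z')/(s-z'')$ generate $K_p^\times$. The set $\cA$ has relative measure $p/(p+1)>1/2$ in $\cO^\times$, so every unit is a quotient $z'/z''$ of elements of $\cA$. This is the ratio at $s=0$. The choice $s=p$, $z'\in\cA$, $z''=p^2z'$ gives a ratio of valuation $-1$. We conclude that $p^{e_0}\cL\subset\cB$.
\end{proof}

\section{Conjugacy classes of given trace}\label{sec:trace}

For $t\geq3$, let $\cC_t$ be the set of conjugacy classes of trace $t$ in $\SL(2,\Z)$. Let $\cC(X)$ be the union of the $\cC_t$ for $3\leq t\leq X$. We call a map $\Xi:\SL(2,\Z)\to\CC$ \emph{balanced} if it factors through a finite quotient and has mean zero on each coset of each $\Gamma(L)$. Means are computed in any sufficiently large finite quotient.

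\begin{proposition}\label{prop:trace}
If $\Xi$ is a balanced class function, then
$$\sum_{3\leq t\leq X}\Big|\sum_{\gamma\in\cC_t}\Xi(\gamma)\Big|=o\Big(\frac{X^2}{\log X}\Big).$$
\end{proposition}

The proof passes from conjugacy classes to double cosets of the stabilizer of $\infty$, as is done in~\cite{CN}. The use of parabolic elements to produce polynomial families of values is familiar from local-global problems, as in~\cite{BK}.

\subsection{Long runs}

We recall some classical facts. The matrices of $\SL(2,\Z)$ with non-negative entries form a free monoid on $R$ and $S$. Each class of trace at least $3$ contains a word involving both letters, and this word is unique up to cyclic permutation. The prime geodesic theorem (see~\cite{Sarnak}) gives
\begin{equation}\label{eq:pgt}
|\cC(X)|\sim\frac{X^2}{2\log X},
\end{equation}
and only $O(X)$ of these classes are proper powers.

The words which begin and end with $S$ form the set
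$$\cW=\bigcup_{c\geq1}\cW_c,\qquad\cW_c:=\big\{\smat{a&b\\c&d}\in\SL(2,\Z),\ 1\leq a,d\leq c\big\}.$$
We have $|\cW_c|=\varphi(c)$, and for $W=\smat{a&b\\c&d}\in\cW$ and $k\in\Z$,
\begin{equation}\label{eq:trace}
\tr(R^kW)=kc+a+d\in\big(kc,(k+2)c\big].
\end{equation}
Put
$$\lambda:=\lfloor(\log X)^{4/5}\rfloor,\qquad \bar n:=\frac{6\log X}{\pi^2\lambda},$$
so that both tend to infinity with $X$. Let $n(\gamma)$ be the number of maximal runs $R^k$ with $k\geq\lambda$ in the cyclic word of $\gamma$.

\begin{lemma}\label{lem:runs}
We have $\sum_{\gamma\in\cC(X)}|n(\gamma)-\bar n|=o(X^2/\lambda)$.
\end{lemma}
\begin{proof}
If $\gamma$ is not a proper power, then $n(\gamma)$ is the number of pairs $(k,W)$ with $k\geq\lambda$, $W\in\cW$ and $R^kW\in\gamma$. Likewise $n(\gamma)(n(\gamma)-1)$ counts the quadruples $(k_1,W_1,k_2,W_2)$ of this kind with $R^{k_1}W_1R^{k_2}W_2\in\gamma$. A word of trace at most $X$ has $O(\log X)$ runs, so proper powers contribute $O(X(\log X)^2)$ to each of these counts.

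For $W_i\in\cW_{c_i}$, multiplying out gives
$$k_1k_2c_1c_2\leq\tr(R^{k_1}W_1R^{k_2}W_2)\leq(k_1+2)(k_2+2)c_1c_2.$$
We combine this and~\eqref{eq:trace} with the standard estimates
$$\sum_{c\leq Y}\varphi(c)\sim\frac3{\pi^2}Y^2,\qquad\sum_{c_1c_2\leq Y}\varphi(c_1)\varphi(c_2)\sim\frac{18}{\pi^4}Y^2\log Y.$$
The corresponding upper bounds show that exponents $k,k_i>\lambda^2$ are negligible. Summing over the others, we get
$$\sum_{\gamma\in\cC(X)}n(\gamma)\sim\frac{3X^2}{\pi^2\lambda},\qquad
\sum_{\gamma\in\cC(X)}n(\gamma)(n(\gamma)-1)\sim\frac{18X^2\log X}{\pi^4\lambda^2}.$$
By~\eqref{eq:pgt} these are asymptotic to $\bar n|\cC(X)|$ and $\bar n^2|\cC(X)|$. Since $\bar n\to\infty$, it follows that $\sum(n(\gamma)-\bar n)^2=o(\bar n^2|\cC(X)|)$. The Cauchy--Schwarz inequality finishes the proof.
\end{proof}

\begin{lemma}\label{lem:scalar}
For fixed $U\geq2$, the number of classes in $\cC(X)$ which are scalar modulo some prime $\ell>U$ is $\ll(U^{-1}+o(1))X^2/\log X$.
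\end{lemma}
\begin{proof}
If $R^kW$ is scalar modulo $\ell$, then $\ell\mid c$ and $a\equiv\pm1\pmod\ell$. The number of such pairs $(k,W)$ with $k\geq\lambda$ and trace at most $X$ is
$$\ll\sum_{k\geq\lambda}\ \sum_{c\leq X/k,\ \ell\mid c}\frac c\ell\ll\frac{X^2}{\lambda\ell^2}.$$
Thus $n(\gamma)$ has sum $O(X^2/(\lambda U)+X\log X)$ over the classes in question. By Lemma~\ref{lem:runs} we may replace $n(\gamma)$ by $\bar n$ in this sum.
\end{proof}

\subsection{A large sieve estimate}

We need two auxiliary facts.

\begin{lemma}\label{lem:count}
As $Y\to\infty$, the set $\bigcup_{c\leq Y}\cW_c$ equidistributes in every finite quotient of $\SL(2,\Z)$.
\end{lemma}
\begin{proof}
We use the lattice point theorem of~\cite{EM} and~\cite[Section~1]{GN}. It states that if $\Delta$ is a lattice in $\SL(2,\R)$ and $(B_Y)$ is a well-rounded family of bounded sets with volume tending to infinity, then $|B_Y\cap\Delta|$ is asymptotic to the volume of $B_Y$ divided by the covolume of $\Delta$. Well-rounded means that the volumes of $\bigcup_{g,g'\in\cU}gB_Yg'$ and $\bigcap_{g,g'\in\cU}gB_Yg'$ have ratio arbitrarily close to $1$, uniformly in large $Y$, when the neighbourhood $\cU$ of the identity is small enough.

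Let $B_Y$ be defined by $1\leq c\leq Y$ and $0<a,d\leq c$. Haar measure is $\df a\df c\df d/|c|$ in these coordinates, and all entries of a matrix in $B_Y$ are $O(c)$. Multiplying on either side by an element within $\eta$ of the identity changes each entry by $O(\eta c)$. So $(B_Y)$ is well-rounded, and so is $(\gamma^{-1}B_Y)$ for fixed $\gamma$. For $\Delta$ of finite index in $\SL(2,\Z)$, all the cosets $\gamma\Delta$ therefore have asymptotically the same number of points in $B_Y$.
\end{proof}

For a periodic map $g:\Z\to\CC$, let $\|g\|^2$ be the mean of $|g|^2$. Let $\Pi_rg$ be the map obtained by averaging $g$ over each residue class modulo $r$. Let $g^{(r)}$ be the sum of the terms in the Fourier expansion of $g$ whose frequency has reduced denominator $r$, so that $\|g^{(r)}\|\leq\|\Pi_rg\|$. Finally put
$$\nu_c(t):=\big|\{a\in(\Z/c\Z)^\times,\ a+a^{-1}\equiv t\pmod c\}\big|.$$

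\begin{lemma}\label{lem:roots}
With $r'=\gcd(r,c)$, we have $\|\Pi_r\nu_c\|^2\leq2^{\Omega(r')+1}$.
\end{lemma}
\begin{proof}
We have
$$\Pi_r\nu_c=\Pi_{r'}\nu_c=\frac{\varphi(c)}c\,\frac{r'}{\varphi(r')}\,\nu_{r'}\leq\nu_{r'}.$$
The quantity $r'\|\nu_{r'}\|^2$ is the number of pairs of units with $(a-a')(aa'-1)\equiv0\pmod{r'}$. It is multiplicative, so let $r'=\ell^j$ with $j\geq1$. Each such pair satisfies $a'\equiv a\pmod{\ell^i}$ and $aa'\equiv1\pmod{\ell^{j-i}}$ for some $0\leq i\leq j$. For $i=0$ or $i=j$ there are at most $\ell^j$ pairs. For the other $i$, put $i'=\min(i,j-i)$. Then $a^2\equiv1\pmod{\ell^{i'}}$, and each $a$ leaves at most $\ell^{i'}$ values of $a'$. This gives at most $2\ell^j$ pairs if $\ell$ is odd, and $4\ell^j$ if $\ell=2$. Hence $\|\nu_{\ell^j}\|^2\leq2j\leq2^j$ for odd $\ell$, and $\|\nu_{2^j}\|^2\leq4j\leq2^{j+1}$.
\end{proof}

Let $\Xi$ be balanced, and choose $L\geq1$ such that $R^L$ is trivial in a finite quotient through which $\Xi$ factors. For $t\in\Z$ define
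$$g_c(t):=\sum_{\substack{k\in\Z,\ W\in\cW_c\\ \tr(R^kW)=t}}\Xi(R^kW).$$
By~\eqref{eq:trace}, the map $g_c$ has period $cL$ and $g_c\ll\nu_c$. Note that $\nu_c$ has mean at most $1$.

\begin{lemma}\label{lem:sieve}
Uniformly for $\sqrt X\leq C\leq X/\lambda$, we have
$$\sum_{1\leq t\leq X}\Big|\sum_{c\leq C}g_c(t)\Big|=o(XC).$$
\end{lemma}
\begin{proof}
Let $Z:=(\log X)^{3/4}$ and $\cS:=\{c\leq C,\ 2^{\Omega(c)}\leq Z\}$. Since $\log2<3/4$, the Hardy--Ramanujan theorem shows that $\cS$ omits $o(C)$ integers up to $C$. Each omitted $c$ contributes $O(X)$. It therefore suffices to prove that $G:=\sum_{c\in\cS}g_c$ satisfies
\begin{equation}\label{eq:goal}
\sum_{1\leq t\leq X}|G(t)|^2=o(XC^2).
\end{equation}
The component $g_c^{(r)}$ vanishes unless $r\mid cL$, which holds for at most $CL/r$ values $c\leq C$. Thus $G^{(r)}=0$ for $r>CL$, and Lemma~\ref{lem:roots} gives
\begin{equation}\label{eq:Gr}
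\|G^{(r)}\|^2\ll\frac{C^2}{r^2}\min\big(2^{\Omega(r)},Z\big).
\end{equation}
The dual form of the large sieve inequality~\cite[Chapter~7]{IK} states that
\begin{equation}\label{eq:LS}
\sum_{1\leq t\leq X}\Big|\sum_{Y_1<r\leq Y_2}G^{(r)}(t)\Big|^2\ll(X+Y_2^2)\sum_{Y_1<r\leq Y_2}\|G^{(r)}\|^2.
\end{equation}
We fix $r_0\geq1$ and treat three ranges of $r$.

In a dyadic range $Y<r\leq2Y$ with $\sqrt X\leq Y\leq CL$, the right-hand side of~\eqref{eq:LS} is $O(YC^2Z)$. By Minkowski's inequality, the range $r>\sqrt X$ contributes to~\eqref{eq:goal} at most
$$O(C^3Z)=O(XC^2Z/\lambda)=o(XC^2).$$

The range $r_0<r\leq\sqrt X$ contributes $O(XC^2\sum_{r>r_0}2^{\Omega(r)}r^{-2})$. The series $\sum_r2^{\Omega(r)}r^{-2}$ converges, so this is an arbitrarily small multiple of $XC^2$ when $r_0$ is large.

It remains to show that for each fixed reduced fraction $j/r$, the coefficient of $\e(jt/r)$ in $G$ is $o(C)$. The Fourier coefficients of $g_c$ are $O(1)$, so we may restore the values $c\notin\cS$. The coefficient becomes
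$$\sum_{k=0}^{L-1}\sum_{c\leq C}\frac1{cL}\sum_{W\in\cW_c}\mathbf 1_{r\mid cL}\ \Xi(R^kW)\e\Big(-\frac{j\tr(R^kW)}r\Big).$$
For each $k$, the innermost summand is $\Xi(R^kW)$ times a function of $W$ modulo $r$. It has mean zero on $\SL(2,\Z)$ because $\Xi$ is balanced. By Lemma~\ref{lem:count} its sum over $W\in\cW$ with $c\leq Y$ is $o(Y^2)$. Partial summation gives the bound $o(C)$, and~\eqref{eq:goal} follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:trace}]
Let $F(t)$ be the sum of $\Xi(R^kW)$ over $k\geq\lambda$ and $W\in\cW$ with $\tr(R^kW)=t$. Apart from the contribution of proper powers, it equals $\sum_{\gamma\in\cC_t}n(\gamma)\Xi(\gamma)$. By Lemma~\ref{lem:runs}, it suffices to show that
\begin{equation}\label{eq:F}
\sum_{t\leq X}|F(t)|=o(X^2/\lambda).
\end{equation}
Fix $\eta>0$ with $1/\eta\in\Z$, and let $X$ be large in terms of $\eta$. By~\eqref{eq:trace}, the range $t\leq\eta X$ contributes $O(\eta^2X^2/\lambda)$. Divide the rest into intervals $(Y,Y+\eta X]$, and for such an interval put $C:=Y/(\lambda+2)$. For $t$ in the interval, \eqref{eq:trace} shows that the condition $k\geq\lambda$ always holds if $c\leq C$, and never holds if $c>(Y+\eta X)/\lambda$. There are $O(\eta X/\lambda)$ values of $c$ between these bounds, and for each of them $\nu_c$ has sum $O(\eta X)$ over the interval. Therefore
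$$\sum_{Y<t\leq Y+\eta X}\Big|F(t)-\sum_{c\leq C}g_c(t)\Big|\ll\frac{\eta^2X^2}\lambda.$$
By Lemma~\ref{lem:sieve}, the left-hand side of~\eqref{eq:F} is $O(\eta X^2/\lambda)+o(X^2/\lambda)$. Since $\eta$ is arbitrary, the proof is complete.
\end{proof}

\section{Proofs of the main statements: equidistribution and density}\label{sec:proofs}

\subsection{Varying discriminant}

We first check that most class numbers have the expected size.

\begin{lemma}\label{lem:class}
For every $\eta>0$ there are $V,c_1>0$ such that, for large $X$, all but $\eta X$ of the discriminants $D\in\cD(X)$ satisfy $u_D\leq V$ and $h(D)\geq c_1X/\log X$.
\end{lemma}
\begin{proof}
Let $t=t_D\leq X+1$, and write $t^2-4=D_0v^2$ with $D_0$ a fundamental discriminant. Then $u_D\mid v$, so each $t$ arises from $O(v^{1/4})$ discriminants. Since $\gcd(t-2,t+2)$ divides $4$, one of $t\pm2$ is divisible by a square $w^2\geq v/2$. The number of $D$ with $v>V$ is therefore
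$$\ll\sum_{w^2>V/2}w^{1/2}\frac X{w^2}\ll XV^{-1/4}.$$
We fix a large $V$ and assume $v\leq V$. By Dirichlet's class number formula,
\begin{equation}\label{eq:cnf}
h(D)\log\eps_D=\sqrt D\,L(1,\chi_D)\gg_Vt\,L(1,\chi_{D_0}).
\end{equation}
By Granville--Soundararajan~\cite[Proposition~2.2]{GS}, all but $O(Y^{1/4})$ primitive characters $\chi$ of conductor at most $Y$ satisfy $L(1,\chi)\sim\prod_{\ell\leq(\log Y)^{10}}(1-\chi(\ell)/\ell)^{-1}$, uniformly as $Y\to\infty$. We take $Y=X^2$. Apart from $O_V(X^{1/2})$ discriminants, we get
$$\log L(1,\chi_{D_0})=\sum_{2<\ell\leq(2\log X)^{10}}\frac1\ell\Big(\frac{t^2-4}\ell\Big)+O_V(1).$$
For odd $\ell$, the symbol $(\frac{t^2-4}\ell)$ has sum $-1$ over $t$ modulo $\ell$. Expanding the square, we see that the sum over $\ell$ has bounded mean square over $t\leq X+1$. By Chebyshev's inequality, $tL(1,\chi_{D_0})\gg_{\eta,V}X$ for all but $\eta X/(2V)$ of the remaining values of $t$. Each $t$ arises from at most $V$ discriminants, and the lemma follows from~\eqref{eq:cnf}.
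\end{proof}

For $\gamma=\smat{a&b\\c&d}$ put $Q_\gamma:=[c,d-a,-b]$. The map $\gamma\mapsto Q_\gamma$ identifies $\cC_t$ with the set of classes of forms of discriminant $t^2-4$, primitive or not. For a Heegner form $Q$ we have $Q_{\gamma_Q}=u_DQ$.

\begin{proof}[Proof of Theorem~\ref{th:equi}]
The first assertion follows from Proposition~\ref{prop:image}(i).

Choose $m\geq1$ such that $\psi$ is trivial on $p^m\cO$. Fix an integer $u\geq1$ and a class $\beta$ modulo $2M$. Fix also a continuous $K_p$-valued branch of the square root on the compact open set of $D\in\Z_p$ with $(\frac Dp)=-1$; for $p=2$ we mean the set $5+8\Z_2$. Let $\cD'(X)$ consist of those $D\in\cD(X)$ with $u_D=u$ whose chosen orientation and square root agree with these. We claim that
\begin{equation}\label{eq:claim}
\sum_{D\in\cD'(X)}\Big|\sum_{Q\in\Cl(D)}\psi(J_Q)\Big|=o\Big(\frac{X^2}{\log X}\Big).
\end{equation}
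One branch and its negative cover both square roots of every $D$. So finitely many sets $\cD'(X)$ cover all $D$ with $u_D\leq V$, and the theorem follows from~\eqref{eq:claim} and Lemma~\ref{lem:class}.

Fix $U\geq2$. Call $\gamma\in\SL(2,\Z)$ \emph{eligible} if $Q_\gamma=u[A,B,C]$ with integers $A,B,C$ such that:
\begin{itemize}
\item $M\mid A$ and $B\equiv\beta\pmod{2M}$;
\item $B^2-4AC$ satisfies~\eqref{eq:admissible};
\item no prime up to $U$ divides $\gcd(A,B,C)$.
\end{itemize}
An eligible $\gamma$ fixes the point $\tau(\gamma):=(-B+\sqrt{B^2-4AC})/(2A)$ of $\cA$. We put
$$\xi(\gamma):=\psi\big(\Lambda\{\infty,\gamma\infty\}(\tau(\gamma))\big)$$
if $\gamma$ is eligible, and $\xi(\gamma):=0$ otherwise. By~\ref{H2}, the map $\xi$ is invariant under conjugation by $\Gamma_0(M)$.

There is a multiple $L$ of $Mp^m$ such that the class of $\gamma$ modulo $L$ determines both its eligibility and $\tau(\gamma)$ modulo $p^m$. For eligible $\gamma$ and $\delta\in\Gamma(L)$, the congruence~\eqref{eq:lipschitz} gives
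$$\xi(\delta\gamma)=\psi(\rho_{\tau(\gamma)}(\delta))\,\xi(\gamma).$$
There are finitely many homomorphisms $\rho_z$, and each has finite image by Proposition~\ref{prop:image}(i). Hence $\xi$ factors through a finite quotient. By Proposition~\ref{prop:image}(ii), the character $\psi\circ\rho_z$ is non-trivial on $\Gamma(L')$ for every multiple $L'$ of $L$. Hence $\xi$ is balanced, and so is the class function
$$\Xi(\gamma):=\sum_{g\in\Gamma_0(M)\backslash\SL(2,\Z)}\xi(g\gamma g^{-1}).$$

Let $D\in\cD'(X)$ and $\gamma\in\cC_{t_D}$. Suppose that $Q_\gamma/u$ is integral and primitive. By the bijection of Section~\ref{sec:points}, and since the automorphs of a Heegner form lie in $\Gamma_0(M)$, exactly one coset $g$ makes $g\gamma g^{-1}$ eligible. Then $\Xi(\gamma)=\psi(J_Q)$, where $Q$ is the class of $Q_\gamma/u$. In all other cases, either $\Xi(\gamma)=0$ or $\gamma$ is scalar modulo a prime larger than $U$.

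The map $D\mapsto t_D$ is injective on $\cD'(X)$, and $\Xi$ is bounded independently of $U$. By Proposition~\ref{prop:trace} and Lemma~\ref{lem:scalar}, the left-hand side of~\eqref{eq:claim} is $\ll(U^{-1}+o(1))X^2/\log X$, with an implied constant independent of $U$. Letting $U\to\infty$ proves the claim.
\end{proof}

\subsection{Fixed field}

We use the following proposition, proved in Section~\ref{sec:elementary}.

\begin{proposition}\label{prop:elementary}
Let $\gamma_0\in\SL(2,\Z)$ have trace at least $3$ and non-zero upper-left entry. Let $\eps>1$ be its larger eigenvalue, let $K=\Q(\eps)$, and let $L\geq1$. There is a multiple $L'$ of $L$ with the following property. For each $\gamma_1\equiv\gamma_0\pmod{L'}$ in $\SL(2,\Z)$, there is a product $\upsilon$ of unipotent elements of $\Gamma(L)$ such that, for infinitely many $n\geq1$,
$$\eps^n\equiv\eps\pmod{L\cO_K}\qquad\text{and}\qquad\tr(\upsilon\gamma_1R^{Li})=\eps^n+\eps^{-n}\quad\text{for some }i\in\Z.$$
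\end{proposition}

\begin{proof}[Proof of Theorem~\ref{th:dense}]
Write $Q_0=[A_0,B_0,C_0]$ and $\gamma_0=\gamma_{Q_0}=\smat{a_0&b_0\\c_0&d_0}$. Put $\tau_0=\tau_{Q_0}$, and let $u_0$ be such that $Q_{\gamma_0}=u_0Q_0$. Conjugating by $R$ if necessary, we may assume $a_0\neq0$. Apply Proposition~\ref{prop:elementary} with $L=Mu_0p^m$. By Proposition~\ref{prop:image}(ii) there is $\delta\in\Gamma(L')$ with $\rho_{\tau_0}(\delta)=b$. Taking $\gamma_1=\delta\gamma_0$, we get matrices
$$\gamma=\upsilon\delta\gamma_0R^{Li}\equiv\gamma_0\pmod L$$
with eigenvalue $\eps^n$, for infinitely many $n$. Let $(c,d)$ be the bottom row of $\gamma$, and note that $c$ does not depend on $n$.

The form $Q_\gamma/u_0$ is integral and congruent to $Q_0$ modulo $N$. Its content and its discriminant are therefore prime to $N$, and its first coefficient is divisible by $M$. Dividing by the content, we obtain a Heegner form $Q$ whose discriminant $D$ is that of an order of $K$.

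We have $\gamma=\gamma_Q^j$ for some $j\geq1$, and $\eps_D^j=\eps^n$. If $j\geq2$, then
$$|c|\geq\frac{\eps_D^j-\eps_D^{-j}}{\eps_D-\eps_D^{-1}}\geq\eps_D^{j-1}\geq\eps^{n/2},$$
which fails for large $n$. Thus $\gamma=\gamma_Q$ and $\eps_D=\eps^n$ for large $n$. In particular, infinitely many discriminants occur.

We have $\tau_Q=(\eps^n-d)/c$. Modulo $p^m$,
$$(\eps^n-d)/u_0\equiv(\eps-d_0)/u_0=A_0\tau_0,\qquad c/u_0\equiv A_0.$$
Since $p\nmid A_0$, this gives $\tau_Q\equiv\tau_0\pmod{p^m}$. Finally $R$ fixes $\infty$ and $\rho_{\tau_0}(\upsilon)=0$, so~\eqref{eq:lipschitz} yields
\[
J_Q\equiv\Lambda\{\infty,\upsilon\delta\gamma_0\infty\}(\tau_0)\equiv J_{Q_0}+\rho_{\tau_0}(\upsilon\delta)\equiv J_{Q_0}+b\pmod{p^m\cO}.\qedhere
\]
\end{proof}

\subsection{The irreducible case}

\begin{proof}[Proof of Theorem~\ref{th:main}]
We show that $e_0=0$. Let $G$ be the image of the Galois action on $E[p]$. Since $p$ is odd, complex conjugation has two distinct eigenlines in $E[p]$. They would be $G$-stable if $G$ were abelian, so $[G,G]\ne1$. If all elements of $[G,G]\subset\SL(2,\F_p)$ had trace $2$, it would be a non-trivial $p$-group. It would then fix a unique line, and this line would be $G$-stable. As $[G,G]$ is the image of $\Gal(\overline\Q/\Q^{\rm ab})$, we conclude that $e_0=0$.

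Theorem~\ref{th:equi} now shows that all $J_Q$ lie in $\cL\simeq\overline E$. With~\eqref{eq:many}, it also shows that $|\E_D[\psi(J_Q)]|$ has mean $o(1)$ over $\cD(X)$ for every non-trivial character $\psi$ of $\cL$, since $\psi$ extends to $K_p$. There are countably many such characters. A diagonal argument gives a set of density one along which all these averages tend to $0$, and Weyl's criterion gives (i). Part (ii) is Theorem~\ref{th:dense} with $e_0=0$.
\end{proof}

\section{Elementary operations and powers of a unit}\label{sec:elementary}

In this section we prove Proposition~\ref{prop:elementary}. Under the generalized Riemann hypothesis, statements of this type can be approached through primes for which a given unit is a primitive root; see Cooke--Weinberger~\cite{CW}, and Ash--Yasaki~\cite{AY} for the closed geodesics of a fixed real quadratic field. We use powers of primes instead, in the manner of the calculations with Mennicke symbols in~\cite{BMS}. For finite abelian covers, a result related to the next lemma was proved by He--Yan~\cite[Theorem~1.4]{HY} by a different method.

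Let $H$ be a positive multiple of $4$. Consider pairs $(x,y)$ of coprime integers with $x\equiv y\equiv1\pmod H$. A \emph{move} replaces $x$ by an integer congruent to it modulo $Hy$, or $y$ by an integer congruent to it modulo $Hx$. Moves preserve this set of pairs.

\begin{lemma}\label{lem:moves}
Let $r\equiv1\pmod H$ be prime, let $k_0\geq1$ and $x_*\in\Z_r^\times$. Every pair can be carried by five moves to a pair $(x',r^j)$ with $j\geq0$ and $x'\equiv x_*\pmod{r^{k_0}}$.
\end{lemma}
\begin{proof}
All primes below exist by Dirichlet's theorem and the Chinese remainder theorem. Choose a prime $\ell_0>r$ with $-\ell_0\equiv y\pmod{Hx}$. Then $\ell_0\equiv-1\pmod H$, and in particular $\ell_0\equiv3\pmod4$.

Choose distinct primes $\ell_1,\ell_2\equiv1\pmod H$ which are primitive roots modulo $\ell_0^2$, with
$$\ell_1\equiv x_*\pmod{r^{k_0}},\qquad\ell_2\equiv1\pmod{r^{k_0}}.$$
Let $w$ be the $\ell_2$-adic valuation of $r^{(\ell_1-1)(\ell_2-1)}-1$, and put $m_0:=\ell_1\ell_2^w$. The powers of $r^{(\ell_1-1)(\ell_2-1)}$ are $1$ modulo $\ell_1$ and are dense in $1+\ell_2^w\Z_{\ell_2}$. Therefore
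\begin{equation}\label{eq:powers}
\text{for all }i\geq0,\text{ each integer }\equiv1\ (\mathrm{mod}\ m_0)\text{ is a power of }r\text{ modulo }\ell_1\ell_2^i.
\end{equation}
Neither $\ell_1$ nor $\ell_2$ is $0$ or $1$ modulo $\ell_0$, so $\ell_0\nmid\varphi(m_0)$.

We next construct an integer $x_1\equiv x\pmod{H\ell_0}$ from primes $\pi_1,\pi_2\equiv-1\pmod{H\varphi(m_0)}$.
\begin{itemize}
\item If $x$ is not a square modulo $\ell_0$, take $\pi_1\equiv-x\pmod{\ell_0}$ and $x_1:=-\pi_1$.
\item If $x$ is a square modulo $\ell_0$, take distinct $\pi_1\equiv x$ and $\pi_2\equiv1\pmod{\ell_0}$, and $x_1:=\pi_1\pi_2$.
\end{itemize}
In both cases, each prime $\pi\mid x_1$ is a square modulo $\ell_0$. By quadratic reciprocity $-\ell_0$ is a square modulo $\pi$, so its order divides $(\pi-1)/2$. Since $(\pi-1)/2\equiv-1\pmod{\varphi(m_0)}$, the order of $-\ell_0$ modulo $x_1$ is prime to $\varphi(m_0)$. We can thus choose $k\geq1$ with
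$$(-\ell_0)^k\equiv-\ell_0\pmod{x_1},\qquad(-\ell_0)^k\equiv1\pmod{m_0}.$$
As $\ell_2$ is a primitive root modulo $\ell_0^k$, there is $i\geq0$ with $\ell_1\ell_2^i\equiv x_1\pmod{\ell_0^k}$. By~\eqref{eq:powers} there is $j\geq0$ with $r^j\equiv(-\ell_0)^k\pmod{\ell_1\ell_2^i}$. All entries in the chain
$$(x,y)\to(x,-\ell_0)\to(x_1,-\ell_0)\to(x_1,(-\ell_0)^k)\to(\ell_1\ell_2^i,(-\ell_0)^k)\to(\ell_1\ell_2^i,r^j)$$
are $1$ modulo $H$, so each arrow is a move. Finally $\ell_1\ell_2^i\equiv x_*\pmod{r^{k_0}}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:elementary}]
Let $(a_0,c_0)$ be the first column of $\gamma_0$. Both entries are non-zero. Put
$$L_1:=L|c_0|,\qquad H:=4L_1|a_0c_0|,\qquad L':=H^2.$$
If $\gamma_1\equiv\gamma_0\pmod{L'}$, its first column is $(a_0x,c_0y)$, with $x,y$ coprime and congruent to $1$ modulo $H$. The moves on $(x,y)$ are realized by left multiplication by
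$$\begin{pmatrix}1&kHa_0/c_0\\0&1\end{pmatrix}\quad\text{and}\quad\begin{pmatrix}1&0\\kHc_0/a_0&1\end{pmatrix}\qquad(k\in\Z),$$
which are unipotent elements of $\Gamma(L_1)$.

Choose a prime $r\equiv1\pmod H$ which splits in $K$, and embed $K$ in $\Q_r$. Choose $n_0\geq1$ with $\eps^{n_0}\equiv1\pmod{rL_1\cO_K}$, and let $k_0:=v_r(\eps^{n_0}-1)$. Then the positive powers of $\eps^{n_0}$ are dense in $1+r^{k_0}\Z_r$.

Apply Lemma~\ref{lem:moves} with $x_*=\eps/a_0$. We get a product $\upsilon$ of unipotent elements of $\Gamma(L_1)$ such that $\gamma_2:=\upsilon\gamma_1$ has first column $(a,c_0r^j)$ with $a\equiv\eps\pmod{r^{k_0}\Z_r}$. There are therefore infinitely many positive $n\equiv1\pmod{n_0}$ with $\eps^n\equiv a\pmod{r^j\Z_r}$. For these we have $\eps^n\equiv\eps\pmod{L_1\cO_K}$, and the integer $t_n:=\eps^n+\eps^{-n}$ satisfies
$$t_n\equiv a+a^{-1}\equiv\tr\gamma_2\pmod{r^j},\qquad t_n\equiv\tr\gamma_0\equiv\tr\gamma_2\pmod{L_1}.$$
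Hence $t_n=\tr\gamma_2+iLc_0r^j$ for some $i\in\Z$. The right-hand side is $\tr(\gamma_2R^{Li})$.
\end{proof}

\section{Characters of large order}\label{sec:char}

We now prove Theorem~\ref{th:char}. We view characters as taking values in $\overline\Q_p$, and show that the logarithm $J_\chi:=\sum_Q\chi(Q)J_Q$ of $P_\chi$ is non-zero.

Let $\ell\nmid2N$ be prime, and put $M':=M\ell^n$ and $\alpha:=\smat{\ell^n&0\\0&1}$. The symbol $I\{\alpha x,\alpha y\}-I\{x,y\}$ is proportional to the real or imaginary part of the periods of the non-zero cusp form $\ell^nf(\ell^nz)-f(z)$. It is therefore non-zero, and its values generate $d\Z$ for some $d\geq1$. Define
\begin{align*}
\mu'\{x,y\}(\cU)&:=d^{-1}\big(\mu\{\alpha x,\alpha y\}(\alpha\cU)-\mu\{x,y\}(\cU)\big),\\
\Lambda'\{x,y\}(z)&:=d^{-1}\big(\Lambda\{\alpha x,\alpha y\}(\alpha z)-\Lambda\{x,y\}(z)\big).
\end{align*}

\begin{lemma}\label{lem:old}
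The pair $(\mu',\Lambda')$ satisfies \ref{H1}--\ref{H4} with $M'$ in place of $M$.
\end{lemma}
\begin{proof}
Invariance holds because $\alpha\Gamma_{M'}\alpha^{-1}\subset\Gamma_M$. Since $\alpha\Z_p=\Z_p$, the values $\mu'\{x,y\}(\Z_p)$ generate $\Z$. By invariance, $\mu'$ is then $\Z$-valued on all compact open sets. Property~\ref{H3} follows from the substitution $s\mapsto\ell^ns$. Property~\ref{H4} holds because $\alpha\cR_{\ell',1}\alpha^{-1}=\cR_{\ell',\ell^n}$ for primes $\ell'\neq\ell$.
\end{proof}

By Remark~\ref{rmk:general}, Theorems~\ref{th:equi} and~\ref{th:dense} apply to the periods $J'_Q$ of $\Lambda'$. They are indexed by Heegner forms of level $M'$, whose discriminants are the admissible $D$ with $(\frac D\ell)=1$.

\begin{lemma}\label{lem:shift}
Let $D$ be admissible with $(\frac D\ell)=1$, and fix an orientation $\beta$ modulo $2M$. Suppose that $J_\chi=0$ whenever $\chi^n\neq1$. Then $J'_Q=0$ for every Heegner form $Q$ of level $M'$ and discriminant $D$ whose orientation lifts $\beta$.
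\end{lemma}
\begin{proof}
Write $Q=[A,B,C]$, so that $\ell^n\mid A$ and $\ell\nmid B$. The form $Q^*:=[A/\ell^n,B,\ell^nC]$ is a Heegner form of level $M$, discriminant $D$ and orientation $\beta$. We have $\tau_{Q^*}=\alpha\tau_Q$ and $\gamma_{Q^*}=\alpha\gamma_Q\alpha^{-1}$, so that
$$dJ'_Q=J_{Q^*}-J_Q.$$
By Dirichlet composition, the class of $Q$ is the product of the class of $Q^*$ and the $n$-th power of the class of $[\ell,B,AC/\ell]$. The hypothesis and Fourier inversion show that the map $Q\mapsto J_Q$ on $\Cl(D)$ is invariant under $n$-th powers. Hence $J'_Q=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:char}]
For (ii), choose $\ell\nmid2N$ split in the given field. Theorem~\ref{th:dense} for $\Lambda'$ gives infinitely many orders having a form with $J'_Q\neq0$. Lemma~\ref{lem:shift} then provides the required character.

For (i), call $D$ \emph{bad} if $J_\chi=0$ whenever $\chi^n\ne1$. Fix $\ell\nmid2N$ and a character $\psi$ as in Theorem~\ref{th:equi}. If $D$ is bad and $(\frac D\ell)=1$, its orientation lifts to level $M'$, and Lemma~\ref{lem:shift} gives $\E_D[\psi(J'_Q)]=1$. By Theorem~\ref{th:equi} for $\Lambda'$, there are only $o(X)$ such discriminants in $\cD(X)$.

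Let $\eta>0$, and let $V$ be given by Lemma~\ref{lem:class}. Fix $k$ primes larger than $\max(V,2N)$. Suppose that $u_D\leq V$ and that $(\frac D\ell)\neq1$ for each of these primes. Then $t_D^2-4$ is not a non-zero square modulo $\ell$, so $t_D$ lies in one of $(\ell+3)/2\leq4\ell/5$ classes modulo each of them. Altogether, the number of bad $D\in\cD(X)$ is at most
$$\eta X+V(4/5)^kX+o(X).$$
Taking $k$ large and then $\eta$ small, we see that this number is $o(X)$. In view of~\eqref{eq:many}, this proves (i).
\end{proof}

\end{document}
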